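\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{Midpoints and the residual finiteness of outer automorphisms of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lemprime}{Lemma \ref{lem:finite}$'$}
\newtheorem*{thmprime}{Theorem \ref{thm:main}$'$}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\out}{{\rm Out}}
\newcommand{\inn}{{\rm Inn}}
\newcommand{\conj}{{\rm Conj}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\sl Mathematics Subject Classification.} 20F67, 20E26, 20E36, 20F28.}}

\begin{abstract}
We give a short, elementary proof of a theorem of Metaftsis and Sykiotis: if $G$ is a conjugacy separable hyperbolic group, then the virtually torsion-free subgroups of $\out(G)$ are residually finite. The proof takes one midpoint for each generator of $G$, and its only geometric input is two applications of the four-point inequality. In an addendum, two further applications give the theorem for relatively hyperbolic groups.
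\end{abstract}

\section{Introduction}

The mapping class group of a closed orientable surface embeds in the outer automorphism group of the fundamental group of the surface. Grossman \cite{Gr} used this to prove that it is residually finite, and her method applies to many other groups. An automorphism of a group $G$ is {\it conjugating} (or {\it pointwise inner}) if it preserves every conjugacy class. These automorphisms form a normal subgroup $\conj(G)$ of $\aut(G)$ containing $\inn(G)$. The group $G$ is {\it conjugacy separable} if any two non-conjugate elements remain non-conjugate in some finite quotient. Grossman's argument shows that $\aut(G)/\conj(G)$ is residually finite when $G$ is finitely generated and conjugacy separable. What is left is to control $\conj(G)/\inn(G)$.

Metaftsis and Sykiotis \cite{MS1,MS2} proved that this quotient is finite for hyperbolic and relatively hyperbolic groups. They deduced that, if such a group $G$ is conjugacy separable, then all virtually torsion-free subgroups of $\out(G)$ are residually finite. Their proof builds an action on an $\R$-tree as an ultralimit, following Bestvina \cite{Bes} and Paulin \cite{Pau}, and computes the translation lengths of the limit action. In the relative case it also relies on work of Belegradek and Szczepa\'nski \cite{BS}. Later proofs give more precise information, at greater length. Minasyan and Osin \cite{MO} analyse components of paths in relative Cayley graphs, and Antol\'{\i}n, Minasyan and Sisto \cite{AMS} treat acylindrically hyperbolic groups by means of hyperbolically embedded subgroups. Bogopolski and Ventura \cite{BV} treat torsion-free hyperbolic groups through cancellation estimates.

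This note proves the finiteness directly. Given $f\in\conj(G)$ and generators $s_1,\dots,s_n$ of $G$, start at any point $x_0$ of the hyperbolic space on which $G$ acts, and let $x_k$ be a midpoint of $x_{k-1}$ and $f(s_k)x_{k-1}$. We show that each $f(s_i)$ moves $x_n$ by a distance bounded independently of $f$. For a hyperbolic group this leaves only finitely many possibilities for $f$ modulo $\inn(G)$. The argument needs no limits, quasi-geodesics or case distinctions.

The use of midpoints comes from Serre's fixed point lemma for trees \cite[I.6.5]{Se}. Versions of that lemma for hyperbolic spaces appear in \cite{Ko,AN,OR}. The result closest to ours is the inequality of Breuillard and Fujiwara \cite[Theorem 1.4]{BF}, whose proof passes through an estimate for pairs of isometries and a Helly-type theorem for hyperbolic spaces. It implies our Lemma \ref{lem:point} with a much better constant, so we do not claim the statement of that lemma as new. The point here is that the constant is irrelevant to the problem. Once it is allowed to grow with $n$, an induction of a few lines replaces the whole proof of that inequality.

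The addendum deals with relatively hyperbolic groups, where the action need not be cocompact. There we arrange that $f$ fixes one hyperbolic element, which keeps $x_n$ close to an orbit. No analysis of cusps or of peripheral subgroups is required.

\section{Main Results}

We begin with Grossman's argument \cite[Theorem 1]{Gr}.

\begin{lem}\label{lem:Gr}
If $G$ is finitely generated and conjugacy separable, then $\aut(G)/\conj(G)$ is residually finite.
\end{lem}

\begin{proof}
Let $f\in\aut(G)\setminus\conj(G)$. There are $g\in G$ and a normal subgroup $N$ of finite index such that $g$ and $f(g)$ are not conjugate in $G/N$. The intersection $K\le N$ of all subgroups of index $[G:N]$ is characteristic, and it has finite index because $G$ is finitely generated. So $\aut(G)$ permutes the finitely many conjugacy classes of $G/K$. In this action $\conj(G)$ acts trivially and $f$ does not.
\end{proof}

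Throughout, a {\it hyperbolic space} is a geodesic metric space $(X,d)$ for which there is $\delta\ge0$ such that the {\it four-point inequality}
\begin{equation}\label{eq:four}
d(p,q)+d(u,v)\le\max\{d(p,u)+d(q,v),\ d(p,v)+d(q,u)\}+\delta
\end{equation}
holds for any two pairs of points $\{p,q\}$ and $\{u,v\}$. Up to the value of $\delta$, this is equivalent to the definition by slim triangles \cite[III.H.1.20--1.22]{BH}. A group is {\it hyperbolic} if its Cayley graph with respect to a finite generating set is a hyperbolic space. A {\it midpoint} of $x$ and $y$ is a point at distance $d(x,y)/2$ from both. Midpoints exist because $X$ is geodesic.

If an isometry of a tree has a fixed point and sends $x$ to $y$, then it fixes the midpoint of $x$ and $y$. The next lemma is the approximate form of this fact.

\begin{lem}\label{lem:mid}
Let $g$ be an isometry of a hyperbolic space $X$, let $m$ be a midpoint of $x,y\in X$, and let $\e\ge\delta$. If $d(gx,y)\le\e$ and $d(z,gz)\le\e$ for some $z\in X$, then $d(m,gm)\le5\e$.
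\end{lem}

\begin{proof}
Put $r=d(x,y)/2$ and $R=d(y,z)$. The triangle inequality gives
\[
d(x,z)=d(gx,gz)\le R+2\e,\qquad d(gm,y)\le r+\e,\qquad d(gm,z)\le d(m,z)+\e.
\]
By the first of these and (\ref{eq:four}) for the pairs $\{m,z\}$ and $\{x,y\}$,
\[
d(m,z)+2r\le r+R+2\e+\delta.
\]
By the other two and (\ref{eq:four}) for the pairs $\{m,gm\}$ and $\{y,z\}$,
\[
d(m,gm)+R\le r+d(m,z)+\e+\delta.
\]
Adding the last two inequalities, we get $d(m,gm)\le3\e+2\delta\le5\e$.
\end{proof}

\begin{lem}\label{lem:point}
Let a group $G$ act by isometries on a hyperbolic space $X$, and let $s_1,\dots,s_n\in G$. There is a constant $C$ such that, for every $f\in\conj(G)$, some point $x\in X$ satisfies $d(x,f(s_i)x)\le C$ for all $i$.
\end{lem}

\begin{proof}
Put $s_0=1$, fix $o\in X$, and choose $\e\ge\delta$ with $d(o,s_ks_jo)\le\e$ for all $0\le j<k\le n$. We show that $C=10^n\e$ works.

Let $f\in\conj(G)$ and write $t_i=f(s_i)$. For $j<k$ the element $t_kt_j$ is conjugate to $s_ks_j$, so it moves some point of $X$ by at most $\e$. Put $x_0=o$, and let $x_k$ be a midpoint of $x_{k-1}$ and $t_kx_{k-1}$. We claim that
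\[
d(x_k,t_jx_k)\le10^k\e\qquad\text{for all }0\le j\le k.
\]
This is trivial for $k=0$. Assume it for $k-1$ and let $0\le j<k$. Then $t_kt_j$ sends $x_{k-1}$ to within $10^{k-1}\e$ of $t_kx_{k-1}$. By Lemma \ref{lem:mid}, it moves $x_k$ by at most $5\cdot10^{k-1}\e$. Taking $j=0$ gives the same bound for $t_k$. Hence $t_j=t_k^{-1}(t_kt_j)$ moves $x_k$ by at most $10^k\e$. This proves the claim, and we take $x=x_n$.
\end{proof}

The counting step that follows is the one Paulin \cite{Pau} uses when displacements stay bounded.

\begin{lem}\label{lem:finite}
If $G$ is a hyperbolic group, then $\conj(G)/\inn(G)$ is finite.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:point} to generators $s_1,\dots,s_n$ of $G$ and the corresponding Cayley graph. Given $f\in\conj(G)$, take $x$ as in that lemma and a vertex $h\in G$ with $d(x,h)\le1/2$. The word length of $h^{-1}f(s_i)h$ is $d(h,f(s_i)h)\le C+1$. Thus each coset of $\inn(G)$ in $\conj(G)$ contains an automorphism sending all the generators into the ball of radius $C+1$ in $G$. There are only finitely many such automorphisms.
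\end{proof}

The proof is effective: the index is at most $N^n$, where $N$ is the number of elements of word length at most $10^n\max\{\delta,2\}+1$. It also uses only the conjugacy classes of the generators and of their pairwise products. That these suffice for hyperbolic groups was shown with $\R$-trees in \cite[Theorem 5.12]{RA}.

The main theorem is now deduced as in \cite{MS1}.

\begin{thm}\label{thm:main}
If $G$ is a conjugacy separable hyperbolic group, then every virtually torsion-free subgroup of $\out(G)$ is residually finite.
\end{thm}

\begin{proof}
Let $H\le\out(G)$ have a torsion-free subgroup $H_0$ of finite index. The kernel of $\out(G)\to\aut(G)/\conj(G)$ is finite by Lemma \ref{lem:finite}, so it meets $H_0$ trivially. By Lemma \ref{lem:Gr}, $H_0$ is residually finite. Every subgroup of finite index in $H_0$ has finite index in $H$, so $H$ is residually finite too.
\end{proof}

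\subsubsection*{Addendum. Relatively hyperbolic groups.}

We use the same definition as \cite{MS1,MS2}, which is due to Bowditch \cite{Bo}. A finitely generated group $G$ is {\it relatively hyperbolic} if it acts properly discontinuously by isometries on a proper hyperbolic space $X$, and the induced convergence action on $\partial X$ is geometrically finite. The peripheral subgroups are the maximal parabolic subgroups. They are required to be proper subgroups of $G$, as is usual and as is stated in \cite[Section 1]{MS2}.

We need just two features of this action. First, since closed balls in $X$ are compact, the action is {\it metrically proper}: the set $\{g\in G: d(o,go)\le R\}$ is finite for all $o\in X$ and $R\ge0$. Second, if $G$ is infinite, then it contains a {\it hyperbolic element}, that is, an element $b$ with $\lim_{k\to\infty}d(o,b^ko)/k>0$. Indeed, by Gromov's classification, a group of isometries of a hyperbolic space with unbounded orbits and no hyperbolic element fixes exactly one boundary point (see \cite[Section 8]{Gro} or \cite[Proposition 3.1]{CCMT}). If $G$ had no hyperbolic element, this would apply to $G$ and to each of its infinite cyclic subgroups. Then $G$ itself would be parabolic, which is excluded.

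Cocompactness is replaced by the following lemma. It is a form of the familiar fact that a point moved little by a hyperbolic element lies near its axis (compare \cite[Lemma 2.1]{MS2}).

\begin{lem}\label{lem:axis}
Let $a$ be an isometry of a hyperbolic space $X$, and let $o\in X$ satisfy
\begin{equation}\label{eq:a}
d(o,a^2o)>d(o,ao)+2\delta.
\end{equation}
If $x\in X$ is at least as close to $o$ as to $ao$ and to $a^{-1}o$, then
\[
2d(x,o)\le d(x,ax)+d(o,ao).
\]
\end{lem}

\begin{proof}
Put $D=d(x,o)$, $P=d(x,ao)$ and $Q=d(x,a^{-1}o)=d(ax,o)$, so that $P,Q\ge D$. By (\ref{eq:four}) for the pairs $\{ao,a^{-1}o\}$ and $\{o,x\}$,
\[
d(o,a^2o)+D\le d(o,ao)+\max\{P,Q\}+\delta.
\]
With (\ref{eq:a}) this gives $\max\{P,Q\}>D+\delta$. Hence, by (\ref{eq:four}) for the pairs $\{x,ao\}$ and $\{ax,o\}$,
\[
2D+\delta<P+Q\le\max\{d(x,ax)+d(o,ao),\ 2D\}+\delta.
\]
The maximum exceeds $2D$, so its first entry does.
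\end{proof}

\begin{lemprime}
Let $G$ be a finitely generated group with a metrically proper isometric action on a hyperbolic space $X$. If $G$ contains a hyperbolic element, then $\conj(G)/\inn(G)$ is finite. In particular, this quotient is finite for every relatively hyperbolic group.
\end{lemprime}

\begin{proof}
Fix $o\in X$ and a hyperbolic element $b$. The sequence $d(o,b^{2^k}o)$ grows exponentially in $k$, so its increments are unbounded, and some $a=b^{2^k}$ satisfies (\ref{eq:a}). Choose generators $s_1,\dots,s_n$ of $G$ with $s_1=a$, and let $C$ be given by Lemma \ref{lem:point}.

Each coset of $\inn(G)$ in $\conj(G)$ contains an automorphism $f$ with $f(a)=a$. Take $x$ with $d(x,f(s_i)x)\le C$ for all $i$. In particular, $d(x,ax)\le C$. By metric properness, some $h\in\langle a\rangle$ minimizes $d(x,ho)$. Lemma \ref{lem:axis} applies to the point $h^{-1}x$, and since $h$ commutes with $a$ it gives $2d(x,ho)\le C+d(o,ao)$. Therefore
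\[
d(o,h^{-1}f(s_i)h\,o)\le2d(x,ho)+d(x,f(s_i)x)\le2C+d(o,ao)
\]
for all $i$. So each coset contains an automorphism sending all the generators into the finite set $\{g\in G:d(o,go)\le2C+d(o,ao)\}$, and there are only finitely many cosets.

The last assertion is trivial for finite groups. For infinite groups it follows from the two features of the action noted above.
\end{proof}

\begin{thmprime}
If $G$ is a conjugacy separable relatively hyperbolic group, then every virtually torsion-free subgroup of $\out(G)$ is residually finite.
\end{thmprime}

\begin{proof}
Use Lemma \ref{lem:finite}$'$ in place of Lemma \ref{lem:finite} in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} R. C. Alperin and G. A. Noskov, {\it Nonvanishing of algebraic entropy for geometrically finite groups of isometries of Hadamard manifolds}, arXiv:math/0408160.

\bibitem{AMS} Y. Antol\'{\i}n, A. Minasyan and A. Sisto, {\it Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. {\bf 10} (2016), 1149--1210.

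\bibitem{BS} I. Belegradek and A. Szczepa\'nski, {\it Endomorphisms of relatively hyperbolic groups}, Internat. J. Algebra Comput. {\bf 18} (2008), 97--110.

\bibitem{Bes} M. Bestvina, {\it Degenerations of the hyperbolic space}, Duke Math. J. {\bf 56} (1988), 143--161.

\bibitem{BV} O. Bogopolski and E. Ventura, {\it On endomorphisms of torsion-free hyperbolic groups}, arXiv:0903.2306.

\bibitem{Bo} B. H. Bowditch, {\it Relatively hyperbolic groups}, Internat. J. Algebra Comput. {\bf 22} (2012), 1250016.

\bibitem{BF} E. Breuillard and K. Fujiwara, {\it On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier {\bf 71} (2021), 317--391.

\bibitem{BH} M. R. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CCMT} P.-E. Caprace, Y. Cornulier, N. Monod and R. Tessera, {\it Amenable hyperbolic groups}, J. Eur. Math. Soc. {\bf 17} (2015), 2903--2947.

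\bibitem{Gro} M. Gromov, {\it Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.

\bibitem{Gr} E. K. Grossman, {\it On the residual finiteness of certain mapping class groups}, J. London Math. Soc. (2) {\bf 9} (1974), 160--164.

\bibitem{Ko} M. Koubi, {\it Croissance uniforme dans les groupes hyperboliques}, Ann. Inst. Fourier {\bf 48} (1998), 1441--1453.

\bibitem{MS1} V. Metaftsis and M. Sykiotis, {\it On the residual finiteness of outer automorphisms of relatively hyperbolic groups}, arXiv:math/0504212 (2005).

\bibitem{MS2} V. Metaftsis and M. Sykiotis, {\it On the residual finiteness of outer automorphisms of relatively hyperbolic groups}, arXiv:math/0608685 (2006).

\bibitem{MO} A. Minasyan and D. Osin, {\it Normal automorphisms of relatively hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 362} (2010), 6079--6103.

\bibitem{OR} E. Oreg\'on-Reyes, {\it Properties of sets of isometries of Gromov hyperbolic spaces}, arXiv:1606.01575.

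\bibitem{Pau} F. Paulin, {\it Outer automorphisms of hyperbolic groups and small actions on $\R$-trees}, in: Arboreal group theory, Springer, 1991, 331--343.

\bibitem{RA} U. Remfort-Aurat, {\it On some stable representations of hyperbolic groups}, arXiv:2310.19329.

\bibitem{Se} J.-P. Serre, {\it Trees}, Springer, 1980.

\end{thebibliography}
\end{document}
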